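\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\wL}{\widetilde L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}

\title{Pairs of imaginary cyclic fields of degree $(p-1)/2$ with class numbers divisible by $p$: a short proof without ERH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a prime $p\equiv5\pmod 8$, Aoki and Kishi used Lucas sequences to define pairs of imaginary cyclic fields $k_0(\sqrt{D_{m,n}})$, $k_0(\sqrt{pD_{m,n}})$ of degree $(p-1)/2$. They stated that $p$ divides both class numbers when $(m,n)$ runs through a suitable residue class, and they derived the existence of such a class from ERH. We give a short treatment based on one identity, and we remove ERH. One lemma in their argument has an invalid proof, and we do not recover their first theorem verbatim. We prove its full conclusion under a corrected condition on the auxiliary prime, and we show that the corrected hypotheses can be met for every $p$. Under the original condition we prove the conclusion apart from finitely many $n$ for each $m$.
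\end{abstract}

\section{Introduction}

The study of common divisors of the class numbers of two related quadratic fields goes back to the reflection theorem of Scholz \cite{S}. Infinite families of such pairs have since been found by Komatsu \cite{K1,K2} and by Iizuka, Konomi and Nakano \cite{IKN}. For the divisor $5$, Aoki and Kishi \cite{AK1} used the fields $\Q(\sqrt{2-F_n})$ and $\Q(\sqrt{5(2-F_n)})$, where $F_n$ is a Fibonacci number. In \cite{AK2} they carried this construction over to all primes $p\equiv5\pmod8$. Our aim is to shorten the argument of \cite{AK2}, to repair one of its steps, and to free it from the extended Riemann hypothesis (ERH).

Fix a prime $p\equiv5\pmod8$ and a primitive $p$th root of unity $\zeta$. Write $k_0$ for the subfield of $\Q(\zeta)$ of degree $(p-1)/4$; this degree is odd. The fundamental unit $u=(t+b\sqrt p)/2>1$ of $k:=\Q(\sqrt p)$ has norm $-1$. With a bar denoting conjugation in $k$, the Lucas sequences of $X^2-tX-1$ are
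\[
\cF_n:=\frac{u^n-\bar u^n}{b\sqrt p},\qquad \cL_n:=u^n+\bar u^n\qquad(n\in\Z).
\]
For $m,n\in\Z$ and a prime $q\nmid 2p$, set
\begin{align*}
D_{m,n}&:=\cL_m(2\cF_m-\cF_n\cL_m)b,\\
\alpha=\alpha(m,n)&:=\frac{\cL_n\cL_m+(\cL_m\cF_n-2\cF_m)b\sqrt p}{2}=\cL_mu^n-\cF_mb\sqrt p,\\
N_q&:=\begin{cases}
\operatorname{lcm}(p^2(p-1),\,q-1)&\text{if $q$ splits in $k$},\\
\operatorname{lcm}(p^2(p-1),\,2(q+1))&\text{if $q$ is inert in $k$}.
\end{cases}
\end{align*}

Our proof rests on the identity
\[
\alpha^2-4=D_{m,n}\cdot(-u^n\sqrt p)\qquad(m,n\text{ odd})
\]
and on the classical fact that $-u\sqrt p$ is a square in $\Q(\zeta)$. Together they put the roots of $X^2-\alpha X+1$ in $\Q(\zeta,\sqrt{D_{m,n}})$ and display the Galois action on them. This replaces the Gauss sums, Jacobi sums and Lucas identities of \cite[\S\S4--5]{AK2}. The same identity gives the congruence needed at $p$. Siegel's theorem, already used in \cite{AK2}, and Chebotarev's theorem replace the point counts over finite fields, Lenstra's theorem on primitive roots and ERH.

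The units and the Kummer-theoretic plan are those of Aoki and Kishi. The descent in \S\ref{s:frame} is the usual reflection argument of Scholz and Leopoldt \cite{Le}; for $p=5$ see Kishi \cite{Ki}. The use of Siegel's theorem to control the specializations of a cover at powers of a fixed number is also known; see D\`ebes \cite{De} and Stoll and Siksek \cite{SS}. No result of \cite{AK1,AK2} is used in our proofs.

In one respect we fall short of the statement in \cite{AK2}. Its hypothesis on $q$ shows that a certain unit is not a $p$th power, whereas the two fields require this of two other units. The lemma of \cite{AK2} that bridges the difference is not correctly proved (Remark~\ref{r:gap}). With the original hypothesis we must therefore allow finitely many possible exceptions $n$ for each $m$. With a hypothesis that tests the two relevant units there are no exceptions.

\section{Main Theorems}

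Fix an integer $\iota$ with $\iota^2\equiv-1\pmod p$. Let
\[
f_\alpha(X):=(X^2-\alpha X+1)(X^2-\bar\alpha X+1)\in\Z[X],
\]
and let $f_{\alpha,q}$ be its reduction modulo $q$. Take odd integers $m_0,n_0$ and a prime $q\nmid2bp$, and put $\alpha_0:=\alpha(m_0,n_0)$. Over $\FF_{q^4}$ there is a factorization
\begin{equation}\label{e:roots}
f_{\alpha_0,q}(X)=(X-a)(X-a^{-1})(X-a')(X-a'^{-1}),
\end{equation}
in which any root may serve as $a$. We consider three conditions.
\begin{itemize}
\item[(i)] $(\cL_{m_0}\cF_{n_0}-2\cF_{m_0})b\equiv0\pmod{p^2}$.
\item[(ii)] $f_{\alpha_0,q}$ has a root in $\FF_{q^i}\setminus\FF_{q^i}^p$ for some $i\in\{1,2,4\}$.
\item[(ii$'$)] In some factorization \eqref{e:roots}, neither $a^\iota a'$ nor $a^\iota a'^{-1}$ lies in $\FF_{q^4}^p$.
\end{itemize}
Conditions (i) and (ii) are those of \cite{AK2}. Clearly (ii$'$) implies (ii), with $i=4$.

\begin{main}\label{m:1}
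Suppose that $m_0,n_0,q$ satisfy {\rm(i)} and {\rm(ii)}, and let
\[
\cN:=\{(m,n)\in\Z^2\mid m\equiv m_0,\ n\equiv n_0\pmod{N_q},\ n>3\}.
\]
For $(m,n)\in\cN$, the fields $k_0(\sqrt{D_{m,n}})$ and $k_0(\sqrt{pD_{m,n}})$ are imaginary and cyclic of degree $(p-1)/2$, and $p$ divides at least one of their class numbers. Let $\cE$ be the set of $(m,n)\in\cN$ for which $p$ does not divide both. Then:
\begin{itemize}
\item[\rm(1)] If {\rm(ii$'$)} holds, then $\cE$ is empty.
\item[\rm(2)] In any case, for each $m$ there are only finitely many $n$ with $(m,n)\in\cE$.
\item[\rm(3)] The elements of $\cN\setminus\cE$ give infinitely many different pairs of fields.
\end{itemize}
\end{main}

\begin{main}\label{m:2}
For every prime $p\equiv5\pmod8$ there are odd integers $m_0,n_0$ and a prime $q\nmid2bp$ satisfying {\rm(i)} and {\rm(ii$'$)}, and hence also {\rm(ii)}.
\end{main}

\begin{remark}
Main Theorem~1 of \cite{AK2} asserts (3), and also that $\cE$ is empty under (i) and (ii) alone. We know neither a proof of the latter assertion nor a counterexample. Main Theorem~2 of \cite{AK2} asserts, under ERH, that (i) and (ii) can be satisfied; it is contained in ours.
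\end{remark}

\section{The framework}\label{s:frame}

We shall often use the following fact, which one sees by taking norms.
\begin{equation}\label{e:norm}
\text{If $F'/F$ is a finite extension of degree prime to $p$, then $F\cap F'^p=F^p$.}
\end{equation}

Let $D$ be a negative integer. The only quadratic subfield of $\Q(\zeta)$ is $k$, so $\wL:=\Q(\zeta,\sqrt D)$ is abelian of degree $2(p-1)$. Define two automorphisms of $\wL$ by
\[
\tau_\pm:\quad\zeta\mapsto\zeta^\iota,\qquad\sqrt D\mapsto\pm\sqrt D.
\]
Both have order $4$. Since $\iota^{(p-1)/2}\equiv(-1)^{(p-1)/4}=-1\pmod p$, both send $\sqrt p$ to $-\sqrt p$. Their fixed fields are therefore
\[
K_+:=k_0(\sqrt D),\qquad K_-:=k_0(\sqrt{pD}).
\]
These are imaginary, and they are cyclic of degree $(p-1)/2$ because $k_0$ is cyclic of odd degree $(p-1)/4$. Put $\lambda:=1-\zeta$, so that $p/\lambda^{p-1}$ is a unit.

\begin{proposition}\label{p:kummer}
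Let $(\tau,K)$ be $(\tau_+,K_+)$ or $(\tau_-,K_-)$. Suppose that a unit $\eps$ of $\wL$ satisfies
\[
{\rm(A1)}\ \ \eps^{\tau^2}=\eps^{-1},\qquad
{\rm(A2)}\ \ \gamma:=\eps^\iota\eps^\tau\notin\wL^p,\qquad
{\rm(A3)}\ \ \eps^2\equiv1\pmod{\lambda^p}.
\]
Then $p$ divides the class number of $K$.
\end{proposition}

\begin{proof}
Let $\beta^p=\gamma^2$. By (A2), $\wL(\beta)/\wL$ is cyclic of degree $p$, with generator $\beta\mapsto\zeta\beta$. The ideal $(\lambda)$ is stable under $\tau$, so (A3) gives $\gamma^2\equiv1\pmod{\lambda^p}$. Hence the monic polynomial $\lambda^{-p}((1+\lambda X)^p-\gamma^2)$ has integral coefficients. At its root $(\beta-1)/\lambda$ its derivative is the unit $p\lambda^{1-p}\beta^{p-1}$. Thus no finite prime ramifies in $\wL(\beta)/\wL$.

Write $\iota^2+1=pj$. By (A1) we have $\gamma^\tau=\gamma^\iota\eps^{-pj}$, so $\tau$ extends to $\wL(\beta)$ by $\beta\mapsto\beta^\iota\eps^{-2j}$. This extension commutes with $\beta\mapsto\zeta\beta$, because both composites send $\beta$ to $\zeta^\iota\beta^\iota\eps^{-2j}$. Hence $\wL(\beta)/K$ is abelian of degree $4p$. In its subextension of degree $p$ over $K$, every ramification index divides both $p$ and $4$. This subextension is therefore unramified, and class field theory gives the result.
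\end{proof}

\section{The fundamental unit and the Lucas sequences}

For odd $m$ we abbreviate
\[
x:=u^m,\qquad c:=x-x^{-1}=\cL_m,\qquad s:=x+x^{-1}=\cF_mb\sqrt p.
\]
Then $s^2-4=c^2\ne0$, and for odd $n$ we have
\begin{equation}\label{e:alpha}
\alpha=cu^n-s,\qquad\bar\alpha=s-cu^{-n}.
\end{equation}

\begin{lemma}\label{l:id}
For odd $m,n$ we have
\begin{equation}\label{e:key}
\alpha^2-4=-D_{m,n}u^n\sqrt p.
\end{equation}
If also $n>3$, then $D_{m,n}<0$.
\end{lemma}

\begin{proof}
By \eqref{e:alpha} and $s^2-4=c^2$,
\[
\alpha^2-4=cu^n\bigl(c(u^n+u^{-n})-2s\bigr)=\cL_mu^n(\cL_m\cF_n-2\cF_m)b\sqrt p.
\]
The sign follows from $\cF_n\ge\cF_5\ge5$ and $\cL_m^2=b^2p\cF_m^2-4\ge\cF_m^2>0$.
\end{proof}

\begin{lemma}\label{l:cong}
{\rm(1)} If $p^2\mid n$, then $p^2\mid b\cF_n$.

{\rm(2)} Let $m_0,n_0$ be odd and let $q\nmid2p$ be prime. If $m\equiv m_0$ and $n\equiv n_0\pmod{N_q}$, then $m,n$ are odd, $D_{m,n}\equiv D_{m_0,n_0}\pmod{p^2}$, and $f_{\alpha,q}=f_{\alpha_0,q}$.
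\end{lemma}

\begin{proof}
By two applications of the binomial theorem, a congruence $\xi\equiv\xi'\pmod{\sqrt p}$ in $\cO_k$ implies $\xi^{p^2}\equiv\xi'^{p^2}\pmod{p^2\sqrt p}$. Taking $\xi=u^{n/p^2}$ and $\xi'=\bar\xi$ gives (1).

In (2), $m$ and $n$ are odd because $N_q$ is even. Taking $\xi=u^{p-1}$ and $\xi'=1$ gives $u^{N_q}\equiv1\pmod{p^2\sqrt p}$. Also $u^{N_q}\equiv1\pmod q$, since $u^{q-1}\equiv1$ if $q$ splits and $u^{q+1}\equiv u\bar u=-1$ if $q$ is inert. By \eqref{e:alpha} and \eqref{e:key}, each of $\alpha$, $\bar\alpha$ and $D_{m,n}\sqrt p$ is a fixed Laurent polynomial in $u^m,u^n$ with integer coefficients. This proves (2).
\end{proof}

The next lemma is classical.

\begin{lemma}\label{l:rho}
For odd $n$ there is $\rho\in\Q(\zeta)$ with $\rho^2=-u^n\sqrt p$.
\end{lemma}

\begin{proof}
Let $\rho_0$ be the norm of $\zeta-\zeta^{-1}$ to the quartic subfield $k_1$ of $\Q(\zeta)$. As a product of an odd number of purely imaginary numbers, $\rho_0$ is purely imaginary. So complex conjugation generates $\Gal(k_1/k)$, and $-\rho_0^2=N_{k_1/k}(\rho_0)$ is a positive element of $\cO_k$ of norm $N_{\Q(\zeta)/\Q}(\zeta-\zeta^{-1})=p$. Hence $-\rho_0^2=u^j\sqrt p$ for some $j$, and the sign of the norm shows that $j$ is odd. Take $\rho:=u^{(n-j)/2}\rho_0$.
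\end{proof}

\section{Units of a cyclic quartic field}\label{s:units}

Let $m,n$ be odd with $n>3$, and use the notation of \S\ref{s:frame} with $D=D_{m,n}$. With $\rho$ as in Lemma~\ref{l:rho}, identity \eqref{e:key} shows that the roots of $X^2-\alpha X+1$ are the units
\[
\eps:=\frac{\alpha+\rho\sqrt D}2,\qquad\eps^{-1}=\frac{\alpha-\rho\sqrt D}2
\]
of $\wL$. The automorphism $\tau_+^2=\tau_-^2$ fixes $\sqrt D$ and is complex conjugation on $\Q(\zeta)$. It therefore negates $\rho\sqrt D$ and inverts $\eps$. Put $\eta:=\eps^{\tau_+}$. Since $\tau_+$ and $\tau_-$ differ only in the sign of $\sqrt D$, we have $\eps^{\tau_-}=\eta^{-1}$. The roots of $f_\alpha$ are $\eps,\eta,\eps^{-1},\eta^{-1}$, and $\tau_+$ permutes them cyclically. They lie in the quartic field $L:=k(\eps)$, which is Galois over $\Q$ because $\wL$ is abelian. Put
\[
\gamma_\pm:=\eps^\iota\eps^{\tau_\pm}=\eps^\iota\eta^{\pm1}\in L.
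\]

\begin{proposition}\label{p:div}
Suppose that $p^2\mid D$. For either sign, if $\gamma_\pm\notin L^p$, then $p$ divides the class number of $K_\pm$.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{p:kummer}. We have just seen (A1), and (A2) follows from \eqref{e:norm}. The fourth power of $\eps^2-1=\eps\rho\sqrt D$ is a unit times $pD^2$. It is divisible by $p^5$, and hence by $\lambda^{4p}$, since $5(p-1)\ge4p$. This gives (A3).
\end{proof}

\begin{remark}\label{r:gap}
In \cite{AK2}, the statement $\gamma_\pm\notin L^p$ is deduced from $\eps\notin L^p$ by the second lemma of \S6 (we refer to the arXiv text). The proof of that lemma uses an automorphism over $k$ that inverts $\eps$ and fixes $\eta$. No such automorphism exists, for it would change the sign of
\[
(\eps-\eps^{-1})(\eta-\eta^{-1})=\pm D\sqrt p\in k^\times.
\]
Nor is the deduction a formal one. The units of $L$ with norm $1$ to $k$, taken modulo $\pm1$, form a free module of rank one over $\Z[\sqrt{-1}]$, and $p$ splits in this ring as $\pi\pi'$. The condition $\eps\notin L^p$ says that $\eps$ is not divisible by $\pi\pi'$. What is needed is that it is divisible by neither factor. See also Example~\ref{x:5}.
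\end{remark}

For the finiteness statements we use Siegel's theorem in the following form.

\begin{theorem}[{Siegel; see \cite[Theorem D.9.1]{HS}}]\label{t:siegel}
Let $C$ be a smooth, projective, geometrically irreducible curve of positive genus over $k$, and let $g\in k(C)$ be nonconstant. Then $g(P)\in\cO_k$ for only finitely many $P\in C(k)$.
\end{theorem}

Part (1) of the next lemma is a variant of the argument at the end of \cite[\S6]{AK2}.

\begin{lemma}\label{l:fin}
Fix an odd integer $m$, and let $n>3$ run through the odd integers.

{\rm(1)} Each quadratic field equals $\Q(\sqrt{D_{m,n}})$ for only finitely many $n$.

{\rm(2)} For all but finitely many $n$, neither $\gamma_+$ nor $\gamma_-$ lies in $L^p$.
\end{lemma}

\begin{proof}
(1) Fix an integer $d<0$, and suppose that $D_{m,n}=dr^2$ with $r\in\Q$. By \eqref{e:key}, the numbers $X=u^{(n-1)/2}\in\cO_k$ and $Y=rX\in k$ satisfy
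\[
-du\sqrt p\;Y^2=(cuX^2-s)^2-4.
\]
The right side has four distinct roots because $s\ne\pm2$. So this curve has genus $1$, and Theorem~\ref{t:siegel} applies with $g=X$.

(2) Put $\theta:=(x\eps+1)/(\eps+x)$. By \eqref{e:alpha},
\[
\theta+\theta^{-1}=\frac{(x^2+1)(\eps^2+1)+4x\eps}{x(\eps^2+1)+(x^2+1)\eps}
=\frac{s\alpha+4}{\alpha+s}=s-\frac{c^2}{cu^n}=\bar\alpha.
\]
Thus $\theta$ is $\eta$ or $\eta^{-1}$. So $\gamma_+$ and $\gamma_-$ are, in some order, the values at $\eps$ of the two functions
\[
R(X):=X^\iota\Bigl(\frac{xX+1}{X+x}\Bigr)^{\pm1},
\]
which do not depend on $n$. Fix one of them, and let $C/k$ be the smooth projective model of $Z^p=R(X)$. The map $X:C\to\mathbb P^1$ is totally ramified over the four points $0,\infty,-x,-x^{-1}$ and unramified elsewhere. Hence $C$ is geometrically irreducible of genus $p-1$.

Since $R(1/X)=1/R(X)$, the curve $C$ has the involution $w(X,Z):=(1/X,1/Z)$. It has exactly two fixed points, namely $(1,R(1))$ and $(-1,R(-1))$. By the Hurwitz formula, $C':=C/\langle w\rangle$ has genus $(p-1)/2>0$.

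Now suppose that $R(\eps)=z^p$ with $z\in L$. The nontrivial automorphism $\sigma$ of $L/k$ inverts $\eps$, so $(zz^\sigma)^p=1$. As $zz^\sigma\in k$ is real, $z^\sigma=z^{-1}$. Thus $\sigma$ and $w$ act alike on the point $(\eps,z)\in C(L)$, and its image in $C'$ is $k$-rational. There the function $X+X^{-1}\in k(C')$ takes the value $\alpha\in\cO_k$. By Theorem~\ref{t:siegel} only finitely many $\alpha$ occur, and $\alpha=cu^n-s$ determines $n$.
\end{proof}

\section{Proof of Main Theorem~\ref{m:1}}

Let $(m,n)\in\cN$. By (i) and Lemmas~\ref{l:id} and~\ref{l:cong}, the integers $m,n$ are odd, $D=D_{m,n}$ is a negative multiple of $p^2$, and $f_{\alpha,q}=f_{\alpha_0,q}$. The two fields of the theorem are the imaginary cyclic fields $K_\pm$ of \S\ref{s:frame}.

Take any factorization \eqref{e:roots}. Since $L/\Q$ is Galois of degree $4$, reduction at a prime above $q$ gives a ring homomorphism $\varphi:\cO_L\to\FF_{q^4}$. After composing with a power of $\tau_+$, we may assume that $\varphi(\eps)=a$. Then $\varphi(\eta)$ is $a'$ or $a'^{-1}$, and so
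\begin{equation}\label{e:red}
\{\varphi(\gamma_+),\varphi(\gamma_-)\}=\{a^\iota a',\ a^\iota a'^{-1}\}.
\end{equation}

First let $a$ be the root given by (ii). By \eqref{e:norm}, $\varphi(\gamma_+\gamma_-)=a^{2\iota}$ is not in $\FF_{q^4}^p$. So at least one of $\gamma_\pm$ lies outside $L^p$, and by Proposition~\ref{p:div} at least one class number is divisible by $p$.

If the factorization satisfies (ii$'$), then \eqref{e:red} shows that both $\gamma_+$ and $\gamma_-$ lie outside $L^p$. Proposition~\ref{p:div} now gives (1).

Assertion (2) follows from Lemma~\ref{l:fin}\,(2) and Proposition~\ref{p:div}.

By (2), there are infinitely many $n$ with $(m_0,n)\in\cN\setminus\cE$. By Lemma~\ref{l:fin}\,(1) they give infinitely many fields $\Q(\sqrt{D_{m_0,n}})$. Each of these is the only quadratic subfield of the corresponding $K_+$, and (3) follows. \qed

\section{Proof of Main Theorem~\ref{m:2}}

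Put $m_0:=p^2$. By Lemma~\ref{l:fin}\,(2), there is a positive odd multiple $n_0$ of $p^2$ such that the units $\gamma_\pm$ attached to $(m_0,n_0)$ lie outside $L^p$. By \eqref{e:norm} they also lie outside $\wL^p$. Condition (i) holds by Lemma~\ref{l:cong}\,(1).

A group is never the union of two proper subgroups. So some element of
\[
\Gal\bigl(\wL(\gamma_+^{1/p},\gamma_-^{1/p})/\wL\bigr)
\]
moves both $\gamma_+^{1/p}$ and $\gamma_-^{1/p}$. By Chebotarev's density theorem, this element is the Frobenius of infinitely many primes of $\wL$ of absolute degree one. Choose one of them lying over a prime $q\nmid2bp$. Neither $\gamma_+$ nor $\gamma_-$ reduces to a $p$th power in its residue field $\FF_q$, nor, by \eqref{e:norm}, in $\FF_{q^4}$. Hence (ii$'$) holds, with $a$ and $a'$ the residues of $\eps$ and $\eta$. \qed

\section{Examples}

We apply (ii$'$) to two sets of data from \cite[\S8]{AK2}.

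\begin{example}
Take $p=13$, $\iota=5$ and $(m_0,n_0,q)=(15,55,53)$; here $t=3$ and $b=1$. Modulo $13^2$ we have $\cL_{15}\equiv75$, $\cF_{15}\equiv115$ and $\cF_{55}\equiv127$, so (i) holds. Moreover
\[
f_{\alpha_0,53}(X)=(X-22)(X-41)(X-24)(X-42).
\]
With $a=22$ and $a'=24$ we get $a^5a'=8$ and $a^5a'^{-1}=14$. The $13$th powers in $\FF_{53}^\times$ are $\pm1$ and $\pm23$. By \eqref{e:norm}, condition (ii$'$) holds. So $13$ divides both class numbers throughout $\cN$, as asserted in \cite{AK2}.
\end{example}

\begin{example}\label{x:5}
Take $p=5$, $\iota=2$ and $(m_0,n_0)=(7,31)$; here $t=b=1$. Since $\cL_7=29$, $\cF_7=13$ and $\cF_{31}\equiv19\pmod{25}$, condition (i) holds. For the prime $q=11$ used in \cite{AK2},
\[
f_{\alpha_0,11}(X)=(X-5)(X-9)(X-7)(X-8).
\]
No root is a fifth power, but $5^2\cdot7=-1$ is one, and every other labelling of the roots likewise produces a fifth power. So (ii) holds and (ii$'$) fails.

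We may use $q=19$ instead. Here
\[
f_{\alpha_0,19}(X)=(X^2+4X+1)(X^2-8X+1).
\]
Let $a$ and $a'$ be roots of the first and the second factor. Then $a^4$ and $a'^4$ are both roots of $X^2-4X+1$, which divides $X^4+X^3+X^2+X+1$ modulo $19$. Hence $(a^2a')^4$ and $(a^2a'^{-1})^4$ are, in some order, the primitive fifth roots of unity $a^4$ and $a^{12}$. These are not fifth powers in $\FF_{19^4}$, because $25\nmid19^4-1$. So (ii$'$) holds, and $N_{19}=900$. Thus $5$ divides the class numbers of $\Q(\sqrt{D_{m,n}})$ and $\Q(\sqrt{5D_{m,n}})$ whenever $m\equiv7$, $n\equiv31\pmod{900}$ and $n>3$.
\end{example}

\end{document}
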